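\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sL}{{\mathcal L}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\sX}{{\mathcal X}}
\newcommand{\sY}{{\mathcal Y}}

\begin{document}

\title{Newton polytopes and finite monodromy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X\subseteq\T^{2n+1}$ be the zero locus of a Laurent polynomial with indeterminate coefficients and Newton polytope $\Delta$. Adolphson and Sperber proved that all solutions of the Picard-Fuchs equation of $W_{2n}H^{2n}_{\rm DR}(X)$ are algebraic when $n\Delta$ has no interior lattice point. We give a short proof, in which the determination of the mixed Hodge structure of $X$ is replaced by an induction on two short exact sequences.
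\end{abstract}
\maketitle

\section{Introduction}

The question of when a hypergeometric equation has algebraic solutions goes back to Schwarz \cite{S}, who settled it for the equation of Gauss. Beukers-Heckman \cite{BH} treated the equations of higher order. From their criterion Rodriguez-Villegas \cite{RV1} deduced the algebraicity of a class of series with factorial ratios as coefficients, a typical one being
\[ \sum_{k=0}^\infty \frac{(30k)!\,k!}{(15k)!\,(10k)!\,(6k)!}\,t^k. \]
Adolphson-Sperber \cite{AS} explained these examples by a general theorem on hypersurfaces in a torus. The purpose of this note is to simplify the proof of that theorem.

Fix ${\bf b}_1,\dots,{\bf b}_N\in\Z^m$ and assume that their convex hull $\Delta$ has dimension $m$. Take indeterminates $\lambda_1,\dots,\lambda_N$, put
\[ f=\sum_{i=1}^N\lambda_ix^{{\bf b}_i}, \]
and write $X$ for the zero locus of $f$ in the torus $\T^m$ over $\C(\lambda)$. The Gauss-Manin connection gives an action of $\sD=\C(\lambda)\langle\partial/\partial\lambda_1,\dots,\partial/\partial\lambda_N\rangle$ on $H^i_{\rm DR}(X)$. The lowest step $W_iH^i_{\rm DR}(X)$ of the weight filtration is a $\sD$-submodule: it is the image of the $i$-th de Rham cohomology of a smooth compactification of $X$. The result to be proved is \cite[Theorem~1.7]{AS}.

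\begin{theorem}\label{main}
Let $m=2n+1$ and assume that $n\Delta$ has no interior lattice point. Then the $\sD$-module $W_{2n}H^{2n}_{\rm DR}(X)$ has a full set of solutions algebraic over $\C(\lambda)$.
\end{theorem}

The main point is that $W_{2n}H^{2n}_{\rm DR}(X)$ has Hodge type $(n,n)$. In \cite{AS} this is read off from Batyrev's theory \cite{B}. That theory passes to the complement of $X$, presents the cohomology by a twisted de Rham complex, and identifies the graded pieces of the Hodge filtration with those of a Jacobian ring and the lowest weight part with the image of the interior monomials. One can instead use the formulas of Danilov-Khovanskii \cite{DK} or their later refinements, as Rodriguez-Villegas \cite{RV2} does for the polytopes attached to factorial ratios. On that route one expresses Euler characteristics of sheaves of forms by lattice point counts, and then isolates the middle cohomology by a Lefschetz theorem for hypersurfaces in a torus.

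We show that neither computation is needed. Let $Y$ be the closure of a general complex member of the family in a suitable smooth toric variety, and let $E$ be its boundary divisor (see Section~2). The hypothesis on $\Delta$ is used only to prove the following statement, in which $m\geq1$ and $n\geq 0$ are unrelated.

\begin{proposition}\label{vanishing}
If $n\Delta$ has no interior lattice point, then
\[ H^q\big(Y,\Omega^p_Y(\log E)\big)=0\quad\text{for $p<n$ and $q>0$.} \]
\end{proposition}

Vanishing in all positive degrees passes from the first two terms of a short exact sequence to the third. This reduces the proposition to line bundles on the toric variety, where it comes down to separating a point from a polytope by a hyperplane. No Jacobian ring, combinatorial description of the weight filtration, Lefschetz hyperplane theorem, or count of lattice points occurs. The proof does still use Hodge theory. It quotes three general theorems that also underlie the proof in \cite{AS}: Deligne's theorem on the cohomology of a smooth variety, the Hodge-Riemann relations, and the regularity of the Gauss-Manin connection. Each is stated where it is used.

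The individual tools are classical, and our contribution is the shorter path through them. The compactification is due to Khovanskii \cite{Kh}. Lemma~\ref{line}, which we prove, is a case of the vanishing theorems of Demazure and Batyrev-Borisov (see \cite[Section~9.2]{CLS}). Exact sequences of the kind in Section~3 serve in \cite{DK} to compute Euler characteristics, and the freeness of toric logarithmic forms is a familiar source of acyclicity (see for example \cite[Appendix]{FSY}). Bounding the Hodge type by a vanishing theorem is the method that Esnault \cite{E}, following work of Deligne-Dimca \cite{DD}, applied to complete intersections of small degree in projective space. The passage from type $(n,n)$ to algebraic solutions is the argument of Katz (\cite[Proposition~4.2.1.3]{K} and the appendix to \cite{AS}), which we carry out directly on one lattice.

Section~2 constructs $Y$ and treats line bundles. Section~3 proves Proposition~\ref{vanishing}. In Section~4 we deduce that the monodromy is finite, and in Section~5 that the solutions are algebraic.

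\section{A compactification of $X$}

For $v\in\R^m$ put $\psi(v)=\min_i\langle{\bf b}_i,v\rangle$. The normal fan of $\Delta$ has a refinement whose complex toric variety $P$ is smooth and projective \cite[Theorem~11.1.9]{CLS}. Put $D=P\setminus\T^m$. Each maximal cone $\sigma$ of the refinement gives a chart $P_\sigma\cong\C^m$. Its coordinates are monomials whose exponents form a basis of $\Z^m$, and $D\cap P_\sigma$ is the union of the coordinate hyperplanes. Hence $D$ has normal crossings and
\begin{equation}\label{free}
\Omega^1_P(\log D)=\bigoplus_{j=1}^m\sO_P\,\frac{dx_j}{x_j}.
\end{equation}

On $\sigma$ we have $\psi=\langle{\bf b}_\sigma,\cdot\rangle$, where ${\bf b}_\sigma$ is one of the ${\bf b}_i$. Let $\sL$ be the invertible sheaf of rational functions generated on $P_\sigma$ by $x^{{\bf b}_\sigma}$. The $x^{{\bf b}_i}$ are global sections of $\sL$ with no common zero. By Bertini's theorem, there is a dense Zariski open set $U\subseteq\C^N$ such that for $a\in U$ the zero scheme of the section $\sum a_ix^{{\bf b}_i}$ is smooth and transversal to every stratum of $D$. These zero schemes form a smooth projective family $\sY\to U$, on which $D$ cuts out a relative normal crossing divisor. Its complement $\sX\to U$ has generic fibre $X$.

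Fix $a\in U$, let $X_a\subseteq Y$ be the fibres of $\sX\subseteq\sY$ over $a$, and put $E=Y\cap D$.

We recall Demazure's description of the cohomology of a line bundle on $P$ \cite[Section~3.5]{F}. Suppose that $\phi:\R^m\to\R$ equals $\langle u_\sigma,\cdot\rangle$ on each $\sigma$, with $u_\sigma\in\Z^m$, and let $\sO(\phi)$ be the sheaf generated on $P_\sigma$ by $x^{u_\sigma}$. Then
\begin{equation}\label{demazure}
H^q(P,\sO(\phi))\cong\bigoplus_{u\in\Z^m}H^q(\R^m,\R^m\setminus Z_u;\C),
\end{equation}
where $Z_u=\{v\in\R^m\mid\langle u,v\rangle\geq\phi(v)\}$. We call a sheaf {\it acyclic\/} if its cohomology vanishes in every positive degree.

\begin{lemma}\label{line}
If $n\Delta$ has no interior lattice point, then $\sL^{-k}$ is acyclic for $0\leq k\leq n$.
\end{lemma}

\begin{proof}
We have $\sL^{-k}=\sO(-k\psi)$, so $Z_u$ is the convex cone
\[ Z_u=\{v\in\R^m\mid\langle y,v\rangle\geq0\text{ for all }y\in u+k\Delta\}. \]
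If $k=0$ and $u=0$, then $Z_u=\R^m$, which contributes to \eqref{demazure} only in degree $0$.

In every other case there is a vector $w\in Z_u$ with $-w\notin Z_u$. For $k=0$ take $w=u$. For $k>0$ the origin is not interior to $u+k\Delta$, since otherwise the lattice point $-u+(n-k){\bf b}_1$ would be interior to $n\Delta$. Some nonzero linear form $\langle\cdot,w\rangle$ is therefore nonnegative on $u+k\Delta$. It does not vanish identically on this $m$-dimensional polytope, so $-w\notin Z_u$.

The set $\R^m\setminus Z_u$ is star-shaped about $-w$. Indeed, if $tv-(1-t)w\in Z_u$ with $0<t\leq1$, then adding $(1-t)w$ and dividing by $t$ gives $v\in Z_u$. This set is thus contractible, and the summand of \eqref{demazure} indexed by $u$ is zero.
\end{proof}

\section{Cohomology of logarithmic forms}

We abbreviate $\Omega^p_Y(\log E)$ to $\Omega^p$, and write $\Omega^p(-k)$ for $\Omega^p\otimes\sL^{-k}$. The ideal sheaf of $Y$ in $P$ is isomorphic to $\sL^{-1}$, so there is an exact sequence
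\begin{equation}\label{first}
0\to\sL^{-k-1}\to\sL^{-k}\to\sO_Y(-k)\to0.
\end{equation}

By transversality, near a point of $Y$ there are coordinates $z_1,\dots,z_m$ on $P$ in which $Y=\{z_m=0\}$ and $D=\{z_1\cdots z_s=0\}$ with $0\leq s<m$. The forms
\[ dz_1/z_1,\ \dots,\ dz_s/z_s,\ dz_{s+1},\ \dots,\ dz_m \]
are a local basis of $\Omega^1_P(\log D)$, and all but the last restrict to a local basis of $\Omega^1$. Thus $\Omega^1$ is the quotient of $\Omega^1_P(\log D)|_Y$ by the conormal line bundle $\sO_Y(-1)$, and $\Omega^1_P(\log D)|_Y$ is free by \eqref{free}. Taking exterior powers and tensoring with $\sL^{-k}$, we get for $p\geq1$ an exact sequence
\begin{equation}\label{second}
0\to\Omega^{p-1}(-k-1)\to\sO_Y(-k)^{\oplus\binom mp}\to\Omega^p(-k)\to0.
\end{equation}

\begin{proof}[Proof of Proposition \ref{vanishing}]
We show by induction on $p$ that $\Omega^p(-k)$ is acyclic whenever $k\geq0$ and $p+k<n$. If the first two terms of a short exact sequence are acyclic, so is the third. The case $p=0$ therefore follows from \eqref{first} and Lemma~\ref{line}. For $p\geq1$, the first term of \eqref{second} is acyclic by the induction hypothesis and the second by the case $p=0$, which completes the induction. Now take $k=0$.
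\end{proof}

\section{Monodromy}

From now on we assume the hypotheses of Theorem~\ref{main}, so that $\dim Y=2n$. Let
\[ \rho:H^{2n}(Y,\C)\to H^{2n}(X_a,\C) \]
be the restriction map and let $W$ be its image.

We use two facts from Deligne \cite[Section~3.2, especially 3.2.5 and 3.2.17]{D2}, whose analogues hold for the complement of a normal crossing divisor in any smooth projective variety. First, $H^{2n}(X_a,\C)={\mathbb H}^{2n}(Y,\Omega^\bullet)$, and the Hodge filtration $F^p$ is the image of ${\mathbb H}^{2n}(Y,\Omega^{\geq p})$; in particular, $\rho$ respects $F^\bullet$. Second, $F^\bullet$ induces on $W$ a pure Hodge structure of weight $2n$, so that
\begin{equation}\label{pure}
W\cap F^{n+1}\cap\overline{F^n}=0.
\end{equation}

Let $h\in H^2(Y,\Q)$ be the restriction of the first Chern class of an ample line bundle on $P$.

\begin{lemma}\label{kernel}
The kernel of $\rho$ contains $h\cup H^{2n-2}(Y,\C)$ and every $H^{p,2n-p}(Y)$ with $p\neq n$.
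\end{lemma}

\begin{proof}
Algebraic line bundles on $\T^m$ are trivial, so $h$ restricts to zero on $X_a$. This gives the first assertion.

By Proposition~\ref{vanishing} we have $H^{2n-p}(Y,\Omega^p)=0$ for $p<n$. It follows that ${\mathbb H}^{2n}(Y,\Omega^\bullet/\Omega^{\geq n})=0$, so $F^n$ is all of $H^{2n}(X_a,\C)$. The same is then true of $\overline{F^n}$, and \eqref{pure} becomes $W\cap F^{n+1}=0$. Hence $\rho$ kills $H^{p,2n-p}(Y)$ for $p>n$, and by complex conjugation for $p<n$.
\end{proof}

By Ehresmann's theorem for a relative normal crossing divisor, the pair $(\sY,\sX)$ is topologically locally trivial over $U$. So $\pi_1(U,a)$ acts on the integral cohomology of $Y$ and $X_a$. The action commutes with $\rho$ and preserves the intersection form $Q(\alpha,\beta)=\int_Y\alpha\cup\beta$ on $H^{2n}(Y,\C)$.

\begin{proposition}\label{finite}
The group $\pi_1(U,a)$ acts on $W$ through a finite quotient.
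\end{proposition}

\begin{proof}
Let $V\subseteq H^{2n}(Y,\C)$ be the orthogonal complement of $\ker\rho$ under $Q$. By Poincar\'e duality, the representation $V$ is dual to $H^{2n}(Y,\C)/\ker\rho\cong W$, so it suffices to treat $V$. Since $\rho$ and $Q$ are defined over $\Q$, the integral classes in $V$ form a lattice $\Lambda$ that spans $V$ and is stable under $\pi_1(U,a)$.

Let $\alpha\in\Lambda$ be nonzero. By Lemma~\ref{kernel} and Poincar\'e duality, $h\cup\alpha=0$ and $\alpha$ has type $(n,n)$. For a nonzero real class with these two properties, the Hodge-Riemann relations \cite[Theorem~6.32]{V} state that
\[ (-1)^nQ(\alpha,\alpha)>0. \]
Thus $Q$ is a definite integral form on $\Lambda$, and the isometry group of such a form is finite.
\end{proof}

{\bf Remark.} For $n=1$ the argument is familiar from the theory of surfaces. Proposition~\ref{vanishing} shows that $Y$ has geometric genus zero, and the Hodge index theorem makes the orthogonal complement of $h$ negative definite.

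\section{Picard-Fuchs equations}

We recall two facts about connections. The first is that $H^i_{\rm DR}(\sY/U)$ and $H^i_{\rm DR}(\sX/U)$ are vector bundles on which the Gauss-Manin connection has regular singularities, and that their analytic horizontal sections are the local systems formed by the complex cohomology of the fibres \cite[II.6.13, II.6.14, II.7.9]{D1}. This holds for any smooth projective family and the complement in it of a relative normal crossing divisor. The second is that, on a smooth complex variety, taking horizontal sections is an equivalence from algebraic vector bundles with regular integrable connection to local systems \cite[II.5.9]{D1}. Regularity is inherited by subquotients and pullbacks.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\sW$ be the image of the horizontal map
\[ H^{2n}_{\rm DR}(\sY/U)\to H^{2n}_{\rm DR}(\sX/U). \]
It is a vector bundle with regular connection, its generic fibre is $W_{2n}H^{2n}_{\rm DR}(X)$, and its monodromy representation is $W$. By Proposition~\ref{finite} and the Riemann existence theorem, the kernel of this representation defines a connected finite \'etale covering $U'\to U$. The pullback of $\sW$ to $U'$ is regular and has trivial monodromy, so it has a basis $e_1,\dots,e_d$ of algebraic horizontal sections.

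Now let $\omega_1,\dots,\omega_d$ be any basis of $W_{2n}H^{2n}_{\rm DR}(X)$ over $\C(\lambda)$, and write
\[ \omega_i=\sum_{j=1}^d y_{ij}e_j,\qquad y_{ij}\in\C(U'). \]
Since the $e_j$ are horizontal, each column of the invertible matrix $(y_{ij})$ satisfies the same linear differential system as $(\omega_1,\dots,\omega_d)$. These columns are a full set of solutions of the Picard-Fuchs equation, and their entries lie in the finite extension $\C(U')$ of $\C(\lambda)$.
\end{proof}

{\bf Remark.} To apply Theorem~\ref{main} to a particular series, one must also recognize that series as a solution. This separate problem is treated in \cite[Sections~3--8]{AS} by means of Batyrev's presentation of $W_{2n}H^{2n}_{\rm DR}(X)$, and we have not addressed it here.

\end{document}
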